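# A short proof of boundedness for the Neumann $p$-Laplace problem in metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malý and Shanmugalingam proved that the variational Neumann problem with bounded data on a domain in a metric measure space has solutions, and that they are bounded up to the boundary. We give a short proof directly from the doubling and Poincaré conditions. It uses one averaging inequality, one test function and a geometric series. It needs no Sobolev exponent, maximal function, hole filling, nonlinear recursion or interior regularity theorem. The same estimates give Hölder continuity on the closed domain for every $1<p<\infty$.

## 1. The result

### Setting

We use the setting of [MS]. Let $1<p<\infty$, and let $(X,d,\mu)$ be a complete metric space with a doubling measure supporting a $p$-Poincaré inequality. Let $\Omega\subset X$ be a bounded domain of finite perimeter with $\mu(X\setminus\Omega)>0$. Write $D=\operatorname{diam}\Omega$, let $m=\mu|_\Omega$, and let $\nu$ be the perimeter measure on $\partial\Omega$. Assume that $(\Omega,d,m)$ supports a $p$-Poincaré inequality and that
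$$
m(B(z,r))\ge C_0^{-1}\mu(B(z,r)),\qquad \nu(B(x,r))\le C_0\,\frac{\mu(B(x,r))}{r} \tag{1}
$$
for $z\in\Omega$, $x\in\partial\Omega$ and $0<r\le D$. The paper [MS] also assumes a matching lower bound for $\nu$ and a Poincaré dilation factor equal to $1$. We need neither.

From now on balls are open and centred in $\overline\Omega$. We write
$$
\langle h\rangle_B=\frac1{m(B)}\int_Bh\,dm,\qquad \|h\|_p=\|h\|_{L^p(m)}.
$$
A constant is *structural* if it depends only on $p$, $C_0$, and the doubling and Poincaré constants. The letter $C$ denotes such constants.

For $v$ in the Newtonian space $N^{1,p}(\Omega)$, let $g_v$ be its minimal $p$-weak upper gradient. Its *Lebesgue value* at $x\in\overline\Omega$ is the number $v^*(x)$, if there is one, such that
$$
\lim_{r\to0}\langle|v-v^*(x)|\rangle_{B(x,r)}=0.
$$
By Lebesgue's theorem, $v^*=v$ almost everywhere in $\Omega$. The *trace* is $Tv=v^*|_{\partial\Omega}$. Lemma 1 shows that it exists $\nu$-almost everywhere and lies in $L^p(\nu)$.

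Fix $f\in L^\infty(\nu)$ with $\int f\,d\nu=0$. A *solution* is a minimizer over $N^{1,p}(\Omega)$ of
$$
I(v)=\int g_v^p\,dm+\int f\,Tv\,d\nu .
$$
If $u$ is a solution, then so is $u+c$, and $-u$ is a solution for the data $-f$. Put
$$
M(B)=\|f\chi_B\|_{L^\infty(\nu)}^{1/(p-1)},\qquad M=\|f\|_{L^\infty(\nu)}^{1/(p-1)}.
$$

**Theorem.**

**(A)** *Let $u$ be a solution, let $B$ be a ball of radius $R\le 2D$, and let $0<\theta<1$. At every point of $\theta B\cap\overline\Omega$ where $u^*$ exists,*
$$
|u^*|\le C_\theta\Big(\langle|u|^p\rangle_B^{1/p}+R\,M(B)\Big).
$$
*Here $C_\theta$ depends only on $\theta$ and the structural constants.*

**(B)** *A solution exists. Every solution satisfies $|u^*-\langle u\rangle_\Omega|\le CDM$.*

**(C)** *For every solution $u$, the value $u^*$ exists at every point of $\overline\Omega$, and $u^*|_\Omega$ is itself a solution. There is a structural $\alpha\in(0,1)$ such that*
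$$
|u^*(x)-u^*(y)|\le CDM\,\big(d(x,y)/D\big)^\alpha\qquad(x,y\in\overline\Omega).
$$

Part (A) is the main boundedness theorem [MS, Theorem 5.2], with an explicit bound that involves no boundary norm of $u$. The statement there uses the same ball for the supremum and for the norms of $u$, while its proof gives $\theta=1/2$. Section 6 shows that $\theta<1$ is necessary. Part (B) contains the existence theorem [MS, Theorem 4.3].

### Earlier work

The boundedness proof in [MS] has four ingredients:

- the Sobolev–Poincaré inequality with an exponent larger than $p$;
- a trace embedding with an exponent larger than $p$, proved using a fractional maximal operator;
- a De Giorgi inequality for arbitrary pairs of radii, proved by hole filling and an iteration lemma;
- two coupled nonlinear recursions, one for interior integrals and one for boundary integrals.

Interior boundedness is quoted from Kinnunen and Shanmugalingam [KS]. Under Ahlfors regularity of $\mu$ and a restriction on $p$, [MS, Section 7] proves continuity at almost every boundary point, and at points near which $f$ has one sign. Boundary Hölder continuity is left open there.

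Nastasi [N] extended the De Giorgi approach to problems with a reaction term. Dutta, Bhat and Kosuru [DBK] proved existence and stability for double-phase energies.

For the related problem in which $g_u$ is replaced by the length of a Cheeger gradient, Hölder continuity up to the boundary was proved by Capogna, Kline, Korte, Shanmugalingam and Snipes [CKKSS]. It was sharpened by Capogna, Gibara, Korte and Shanmugalingam [CGKS]. Those proofs use the Euler–Lagrange equation and the regularity theory of [KS]. They also treat unbounded data and give information on the exponent, which we do not attempt.

### What is new

The main contribution is the proof of (A). Its central step, Lemma 3, says that a single quantity $E$ decreases by a factor $3/4$ when the radius is halved and the truncation level is raised by a fixed multiple of $E$. This removes all four ingredients listed above. Interior and boundary points are treated together, and no dimension exponent appears.

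Part (C) answers the Hölder question of [MS] for their original upper-gradient functional. I know of no earlier proof for that functional.

Several of the devices are classical. Inequality (2) below is the pseudo-Poincaré inequality (see [SC]), and we prove it by the usual telescoping of averages (see [HK]). Choosing levels adaptively on balls shrinking to a point goes back to Kilpeläinen and Malý [KM]. The test function in Lemma 2 is the standard Caccioppoli one. Existence follows by the direct method, as in [MS]. Section 5 is De Giorgi's reduction of oscillation, with a discrete form of Moser's logarithm.

## 2. Averages and traces

We use the hypotheses only through the following three properties. For some structural $\lambda\ge1$ and every ball $B=B(x,r)$ with $x\in\overline\Omega$,
$$
0<m(2B)\le C\,m(B)<\infty, \tag{D}
$$
$$
\big\langle|v-\langle v\rangle_B|\big\rangle_B\le Cr\,\langle g_v^p\rangle_{\lambda B}^{1/p}\qquad(v\in N^{1,p}(\Omega)), \tag{P}
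$$
$$
\nu(B)\le C\,m(B)/r\qquad(r\le2\lambda D). \tag{U}
$$

To check them, choose $z\in\Omega$ with $d(x,z)<r/2$, so that $B(z,r/2)\subset B\subset B(z,2r)$. By (1), $m(B)$ and $\mu(B)$ are comparable for $r\le2D$. This gives (D), which is trivial for $r>D$. The Poincaré inequality on $B(z,2r)$ gives (P), with three times the original dilation factor. For (U), cover $B\cap\partial\Omega$ by a bounded number of balls of radius $r/(2\lambda)$ centred in that set, and apply (1) and (D).

We also use two basic facts about upper gradients [BB, Chapters 1–2].

- **Calculus.** Upper gradients are subadditive and obey the product and chain rule inequalities. The space $N^{1,p}$ is closed under truncation, and $g_v=g_w$ almost everywhere on any measurable set where $v-w$ is constant.
- **Closure** [BB, Proposition 2.3]. Suppose $v_n\to v$ and $h_n\to h$ in $L^p$, where $h_n$ is a $p$-weak upper gradient of $v_n\in N^{1,p}$. Then $v$ has a representative in $N^{1,p}$ with $g_v\le h$. This is needed only for existence.

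Write $A_tv(x)=\langle v\rangle_{B(x,t)}$.

**Lemma 1.** *Let $v\in N^{1,p}(\Omega)$ and $0<t\le2D$. Then $Tv$ exists $\nu$-almost everywhere, and*
$$
\|v-A_tv\|_p\le Ct\,\|g_v\|_p, \tag{2}
$$
$$
\|Tv\|_{L^p(\nu)}\le Ct^{-1/p}\big(\|v\|_p+t\|g_v\|_p\big). \tag{3}
$$

*Proof.* Let $h\ge0$, $0<s\le2\lambda D$ and $\sigma\in\{m,\nu\}$. By Tonelli's theorem and (D),
$$
\int A_sh\,d\sigma=\int h(y)\int_{B(y,s)}\frac{d\sigma(x)}{m(B(x,s))}\,dm(y)\le C\int h(y)\,\frac{\sigma(B(y,s))}{m(B(y,s))}\,dm(y). \tag{4}
$$
The last ratio is $1$ for $\sigma=m$, and at most $C/s$ for $\sigma=\nu$.

Let $o_s(x)=\langle|v-A_sv(x)|\rangle_{B(x,s)}$ for $s\le t$. By (P), $o_s^p\le Cs^pA_{\lambda s}(g_v^p)$. So (4) gives
$$
\|o_s\|_p\le Cs\|g_v\|_p,\qquad\|o_s\|_{L^p(\nu)}\le Cs^{1-1/p}\|g_v\|_p .
$$
Since $p>1$, the sum $S=\sum_{j\ge0}o_{2^{-j}t}$ satisfies the same two bounds with $t$ in place of $s$.

By (D), $|A_{s/2}v-A_sv|\le Co_s$. Hence, wherever $S(x)<\infty$, the averages $A_{2^{-j}t}v(x)$ converge to a number $\ell$ with $|\ell-A_tv(x)|\le CS(x)$. Also $o_{2^{-j}t}(x)\to0$. Therefore $\langle|v-\ell|\rangle_{B(x,s)}\to0$ along these radii, and by (D) along all radii. Thus $v^*(x)=\ell$, and
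$$
|v^*-A_tv|\le CS\qquad m\text{-a.e. and }\nu\text{-a.e.}
$$
This proves (2). It also proves (3), because Jensen's inequality and (4) give $\|A_tv\|_{L^p(\nu)}\le Ct^{-1/p}\|v\|_p$. ∎

For a ball $B$ of radius $r\le2D$, Hölder's inequality, (U), and (3) with $t=r$ give
$$
\int_B|f\,Tv|\,d\nu\le C\big(M(B)\,m(B)^{1/p}\big)^{p-1}\big(r^{-1}\|v\|_p+\|g_v\|_p\big). \tag{5}
$$

## 3. Boundedness

Let $u$ be a solution. For $k\in\mathbb R$ and $B=B(y,r)$ with $r\le2D$, define
$$
E(k,B)=\langle(u-k)_+^p\rangle_B^{1/p}+r\,M(B).
$$
Put
$$
\eta=\min\{1,(2-2d(\cdot,y)/r)_+\},\qquad w=(u-k)_+,\qquad\varphi=\eta w.
$$
Then $\eta=1$ on $\frac12B$, $\eta=0$ outside $B$, and $g_\eta\le(2/r)\chi_B$.

**Lemma 2.** $\;r\|g_\varphi\|_p\le C\,m(B)^{1/p}E(k,B)$.

*Proof.* Compare $u$ with $v=u-\eta^pw$. Almost everywhere on $\{u\le k\}$ we have $g_v=g_u$ and $g_w=0$. On $\{u>k\}$ we have $v=k+(1-\eta^p)w$, so almost everywhere there
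$$
g_u=g_w,\qquad g_v\le(1-\eta^p)g_w+p\eta^{p-1}wg_\eta .
$$
Apply convexity of $t\mapsto t^p$ with weights $1-\eta^p$ and $\eta^p$, the case $\eta=0$ being trivial. On both sets we obtain
$$
g_v^p\le g_u^p-\eta^pg_w^p+(pwg_\eta)^p .
$$
Since $\eta$ is continuous, $Tu-Tv=\eta^{p-1}T\varphi$. So $I(u)\le I(v)$ yields
$$
\int\eta^pg_w^p\,dm\le p^p\int(wg_\eta)^p\,dm+\int_B|f\,T\varphi|\,d\nu .
$$
Set $a=r^{-1}m(B)^{1/p}E(k,B)$. Each of $\|wg_\eta\|_p$, $r^{-1}\|\varphi\|_p$ and $M(B)m(B)^{1/p}$ is at most $2a$. Using $g_\varphi\le\eta g_w+wg_\eta$ and (5), we get
$$
\|g_\varphi\|_p^p\le Ca^p+Ca^{p-1}\|g_\varphi\|_p .
$$
Young's inequality gives $\|g_\varphi\|_p\le Ca$. ∎

**Lemma 3.** *There is a structural constant $L$ such that*
$$
E\big(k+L\,E(k,B),\ \tfrac12B\big)\le\tfrac34\,E(k,B).
$$

*Proof.* Write $E=E(k,B)$ and let $0<\delta\le\frac12$. By (D) there is $L_\delta$, depending only on $\delta$ and the constant in (D), such that $m(B)\le L_\delta\,m(B(z,\delta r))$ for all $z\in\frac12B\cap\Omega$. For these $z$,
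$$
A_{\delta r}\varphi(z)\le L_\delta\langle\varphi\rangle_B\le L_\delta E .
$$
Since $\varphi=(u-k)_+$ on $\frac12B\cap\Omega$, it follows that
$$
(u-k-L_\delta E)_+\le|\varphi-A_{\delta r}\varphi|\qquad\text{on }\tfrac12B\cap\Omega .
$$
By (2), Lemma 2 and (D),
$$
\langle(u-k-L_\delta E)_+^p\rangle_{\frac12B}^{1/p}\le\frac{C\delta r\|g_\varphi\|_p}{m(\frac12B)^{1/p}}\le C_1\delta E,
$$
where $C_1\ge1$ does not depend on $\delta$. Take $\delta=1/(4C_1)$ and $L=L_\delta$, and add the inequality $\frac r2M(\frac12B)\le\frac12E$. ∎

**Proof of (A).** Suppose $u^*(y)$ exists, and let $k\in\mathbb R$ and $0<r\le2D$. Define
$$
B_j=B(y,2^{-j}r),\qquad k_0=k,\qquad E_j=E(k_j,B_j),\qquad k_{j+1}=k_j+LE_j .
$$
Lemma 3 gives $E_j\le(3/4)^jE_0$, and hence $k_j\le k+4LE_0$. Since $\langle u\rangle_{B_j}\le k_j+E_j$, letting $j\to\infty$ gives
$$
u^*(y)\le k+4L\,E(k,B(y,r)).
$$

Now let $B$ have radius $R\le 2D$, let $y\in\theta B$, and take $r=(1-\theta)R$. Then $B(y,r)\subset B$, and $m(B)\le C_\theta\,m(B(y,r))$ by (D). Therefore, wherever $u^*$ exists in $\theta B$,
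$$
u^*\le k+C_\theta\,E(k,B). \tag{6}
$$
Apply this with $k=0$ to $u$ and to $-u$. ∎

## 4. Existence and the global bound

**Proof of (B).** Adding a constant does not change $I$, so it suffices to consider functions $v$ with $\langle v\rangle_\Omega=0$. A ball of radius $2D$ contains $\overline\Omega$, so $A_{2D}v=0$. Thus (2) and (5) give
$$
\|v\|_p\le CD\|g_v\|_p,\qquad I(v)\ge\|g_v\|_p^p-C\big(M\,m(\Omega)^{1/p}\big)^{p-1}\|g_v\|_p . \tag{7}
$$
Hence $\inf I$ is finite. For a minimizing sequence $(u_n)$ with mean zero, the pairs $(u_n,g_{u_n})$ are bounded in $L^p\times L^p$.

By reflexivity and Mazur's lemma, there are convex combinations $(v_n,h_n)$ of the pairs with index at least $n$ that converge in norm to some $(u,h)$. By the closure property we may take $u\in N^{1,p}(\Omega)$ with $g_u\le h$. Applying (3) to $v_n-u$ gives
$$
\limsup_{n\to\infty}\|Tv_n-Tu\|_{L^p(\nu)}\le Ct^{1-1/p}\|h\|_p\qquad(0<t\le2D).
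$$
Letting $t\to0$ shows that $Tv_n\to Tu$ in $L^p(\nu)$. By convexity,
$$
I(u)\le\lim_{n\to\infty}\Big(\|h_n\|_p^p+\int f\,Tv_n\,d\nu\Big)\le\lim_{n\to\infty}\,\sup_{i\ge n}I(u_i)=\inf I .
$$
So $u$ is a solution.

Every solution with mean zero satisfies $I(u)\le I(0)=0$. Then (7) gives $\langle|u|^p\rangle_\Omega^{1/p}\le CDM$. Part (A) with $R=2D$ and $\theta=3/4$ gives $|u^*|\le CDM$. ∎

## 5. Hölder continuity

Let $\operatorname{osc}$ denote essential oscillation with respect to $m$, and put $\rho=1/(4\lambda)$.

**Lemma 4.** *There are structural constants $\gamma\in[\frac34,1)$ and $K$ such that, for every solution $u$ and every ball $B$ of radius $r\le2D$,*
$$
\operatorname{osc}_{\rho B}u\le\gamma\operatorname{osc}_Bu+KMr .
$$

*Proof.* Let $\omega=\operatorname{osc}_Bu$, which is finite by (B). Let $B'=2\rho B$, so that $\lambda B'=\frac12B$. After adding a constant, $-\omega\le u\le0$ almost everywhere in $B$. Replacing $(u,f)$ by $(-\omega-u,-f)$ if necessary, we may assume that $u\le-\omega/2$ on at least half of $B'$, as measured by $m$.

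Let $N\ge1$ be a structural integer, chosen below. Put $h_j=2^{-j}\omega$ and $h=h_{N+1}$. If $Mr\ge h$, the claim holds for any $K\ge2^{N+1}$. So assume $Mr<h$, and define
$$
v_j=\min\Big\{1,\frac{(u+h_j)_+}{h_{j+1}}\Big\},\qquad v=\frac1N\sum_{j=1}^Nv_j .
$$
For $1\le j\le N$ we have $E(-h_j,B)\le2h_j$, so Lemma 2 gives $r^p\langle g_{v_j}^p\rangle_{\frac12B}\le C$. Each $g_{v_j}$ vanishes almost everywhere outside $\{-h_j<u<-h_{j+1}\}$, and these sets are disjoint. Hence
$$
r^p\langle g_v^p\rangle_{\frac12B}\le CN^{1-p}.
$$
Since $v=0$ on at least half of $B'$, (P) gives
$$
\tfrac12\langle v\rangle_{B'}\le\big\langle|v-\langle v\rangle_{B'}|\big\rangle_{B'}\le CN^{(1-p)/p}.
$$

Moreover $v=1$ where $u\ge-h$, so $(u+h)_+^p\le h^pv$ almost everywhere in $B'$. Apply (6) on $B'$ with $k=-h$ and $\theta=\frac12$:
$$
\operatorname*{ess\,sup}_{\rho B}u\le-h+C_2\,h\,N^{(1-p)/p^2}+C_2Mr .
$$
The constant $C_2$ does not depend on $N$. Choose $N$ so that $C_2N^{(1-p)/p^2}\le\frac12$. The claim follows with $\gamma=1-2^{-N-2}$ and $K=\max\{C_2,2^{N+1}\}$. ∎

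**Proof of (C).** Fix $y\in\overline\Omega$ and let $\Phi(r)=\operatorname{osc}_{B(y,r)}u+2KMr$. Since $\rho\le\frac14$ and $\gamma\ge\frac34$, Lemma 4 gives $\Phi(\rho r)\le\gamma\Phi(r)$. The function $\Phi$ is nondecreasing, and $\Phi(2D)\le CDM$ by (B). With $\alpha=\log\gamma/\log\rho$ we obtain
$$
\operatorname{osc}_{B(y,r)}u\le CDM\,(r/D)^\alpha\qquad(0<r\le2D).
$$
So $u^*(y)$ exists for every $y\in\overline\Omega$. It lies between the essential infimum and supremum of $u$ on any ball containing $y$. Taking $r=2d(x,y)$ gives the Hölder estimate.

Finally, $p$-almost every curve in $\Omega$ has zero length in the null set $\{u\ne u^*\}$, and $u$ is continuous along $p$-almost every curve [BB, Chapter 1]. Since $u^*$ is continuous, $u=u^*$ everywhere along such curves. Thus $u^*|_\Omega\in N^{1,p}(\Omega)$ and $g_{u^*}=g_u$, so $I(u^*)=I(u)$. ∎

## 6. Why $\theta<1$ is necessary

Let $\Omega$ be the upper half of the unit disc in $\mathbb C$, and take $p=2$ and $R=\frac14$. The harmonic function
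$$
u_n(z)=1+\sqrt n\,\operatorname{Re}\,(z/R)^n
$$
is a solution for the bounded data $f_n=-2\,\partial u_n/\partial\mathbf n$, where $\mathbf n$ is the outer normal. These data vanish on the real diameter, and hence on $\partial\Omega\cap B(0,2R)$. As $n\to\infty$,
$$
\|u_n\|_{L^1(\partial\Omega\cap B(0,R))}\to2R,\qquad\|u_n\|_{L^2(\Omega\cap B(0,R))}^2\to\tfrac34\pi R^2 .
$$
However, $\sup_{\Omega\cap B(0,R)}u_n=1+\sqrt n$. So these norms cannot control the supremum on the same ball, and [MS, Theorem 5.2] must be read with two radii, as in its proof.

Part (A) covers both readings. It bounds $u$ on $B(x,R)$ by norms on $B(x,2R)$, and it bounds $u$ on every $B(x,\theta R)$ with $\theta<1$ by norms on $B(x,R)$.
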